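\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathrm{H}}
\def\hh{\mathrm{h}}
\def\fA{\mathcal{A}}
\def\fB{\mathcal{B}}
\def\fC{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Sarkisov links of $\PP_3(\CC)$ centred on curves of smooth quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the blow up of a smooth curve contained in a smooth quartic surface of $\PP_3(\CC)$ starts a Sarkisov link. The blow up is not assumed to be weak Fano, and the criterion holds on every smooth Fano threefold of Picard number one. In $\PP_3(\CC)$ exactly $43$ values of the genus and the degree occur. For nine of them the blow up is never weak Fano, and we realise these by Cremona involutions.

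\bigskip
\noindent\emph{$2020$ Mathematics Subject Classification. --- $14E07$, $14E30$, $14J28$.}
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano threefold of Picard number one, and let $Y\to X$ be the blow up of a smooth irreducible curve $C$. The curve is said to \emph{initiate a Sarkisov link} if $Y\to X$ is the first morphism of such a link. Every birational map between Mori fibre spaces is a product of Sarkisov links, so a basic problem on the space Cremona group is to find these curves when $X=\PP_3$. We denote by $g$ and $d$ the genus and the degree of a space curve.

Blanc and Lamy solved this problem when $-K_Y$ is nef (\cite{BL}). They find $34$ pairs $(g,d)$ for which a general curve gives a link, and all their curves lie on smooth quartic surfaces. If $-K_Y$ is not nef, for instance if $C$ has a $5$-secant line, the link has to begin with anti-flips. One must then decide whether these exist and have terminal singularities. Zikas did so for curves on smooth cubic surfaces (\cite{Zikas}).

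The case of smooth quartics is the one that matters for Gizatullin's problem on automorphisms induced by Cremona transformations. Quartics of Picard number two were treated by Araujo, Paiva and Zikas (\cite{APZ}). For an arbitrary smooth anticanonical surface, Artebani, Garbagnati and Paiva characterise the weak Fano blow ups and give bounds for the centres of links, which read $d<16$ and $g<33$ in $\PP_3$ (\cite{AGP}).

We show that the existence of the link, anti-flips included, can be read off from one Zariski decomposition on the surface.

\begin{theoalph}\label{thm:criterion}
Let $S\in\vert-K_X\vert$ be a smooth surface containing $C$. Identify $S$ with its strict transform in $Y$, and set $N=-K_X\vert_S-C$. Then $C$ initiates a Sarkisov link if and only if
\begin{enumerate}
\item[(i)] $N$ is big;
\item[(ii)] in the Zariski decomposition $N=P+\Delta$, all the coefficients of the negative part $\Delta$ are strictly less than $1$;
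\item[(iii)] $P\cdot G\vert_S>0$ for every irreducible surface $G\neq S$ of $Y$.
\end{enumerate}
In this case $\hh^0(S,N)=2+N^2/2$, and so $(-K_Y)^3=N^2\geq-4$.
\end{theoalph}

Condition (iii) only excludes a divisorial anticanonical morphism, as in the weak Fano case. The point is condition (ii), which is equivalent to the terminality of the anti-flips. In $\PP_3$ the criterion gives a complete list.

\begin{theoalph}\label{thm:list}
There is a smooth irreducible curve of genus $g$ and degree $d$ that lies on a smooth quartic of $\PP_3$ and initiates a Sarkisov link if and only if $(g,d)$ is one of the following $43$ pairs:
\[
\begin{array}{c|cccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
g\geq&0&0&0&0&0&0&0&0&3&8&13&17\\
g\leq&0&0&1&1&2&4&5&7&10&11&14&17
\end{array}
\]
Nine of them have $(-K_Y)^3\leq0$. For each of these there is a curve whose link is a Cremona involution that preserves the quartic, with the following degree:
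\[
{\small\begin{array}{c|ccccc|ccc|c}
(g,d)&(1,8)&(5,9)&(9,10)&(13,11)&(17,12)&(0,8)&(4,9)&(8,10)&(3,9)\\ \hline
(-K_Y)^3&0&0&0&0&0&-2&-2&-2&-4\\
\text{degree}&119&103&87&71&55&87&71&55&119
\end{array}}
\]
\end{theoalph}

In particular the bound $-4$ of Theorem~\ref{thm:criterion} is sharp. The nine curves form three families $\fA$, $\fB$ and $\fC$, with one, five and eight $5$-secant lines respectively (\S\ref{sec:families}). Curves that lie on no smooth quartic are not treated here.

\tableofcontents

\section{Definitions and first properties}

We use the terminology of \cite{KM}; in particular $a(G,Y,B)$ is the discrepancy of a divisor $G$ with respect to the pair $(Y,B)$. The following form of the two-ray game is standard (\emph{see} \cite[\S2.2]{Corti}, \cite[Lemma~3.7]{BLZ}).

\begin{lem}\label{lem:tworays}
The curve $C$ initiates a Sarkisov link if and only if $Y$ is isomorphic in codimension one to a projective $\QQ$-factorial terminal threefold $T$ such that $-K_T$ is nef and big, and the anticanonical morphism of $T$ contracts no divisor.
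\end{lem}

\begin{proof}
Such a $T$ is a Mori dream space of Picard number two, and $-K_T$ lies in the interior of its movable cone. Its other small $\QQ$-factorial modifications are reached by at most one flop followed by flips, so they are terminal. The two edges of the movable cone give $K$-negative contractions, one of which is $Y\to X$.

Conversely, the two ends of a link are $K$-negative. Hence $-K_Y$ is interior to the movable cone, and it is nef on one of the threefolds of the link.
\end{proof}

We will need the following facts on a K3 surface (\cite{SD}).
\begin{itemize}
\item A primitive nef class of square $0$ is a base point free elliptic pencil.
\item A nef class $M$ with $M^2=2g-2>0$ is base point free with smooth irreducible general member, unless $M\sim gF+\Gamma$ with $F$ an elliptic curve, $\Gamma$ a $(-2)$-curve and $F\cdot\Gamma=1$. In any case $2M$ is base point free.
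\item A nef class $H$ with $H^2=4$ is very ample, unless there is a class $x$ with $x^2=-2$ and $H\cdot x=0$, or with $x^2=0$ and $H\cdot x\in\{1,2\}$.
\end{itemize}
Note also that lines and conics of a smooth quartic are rigid. So if $\hh^0(M)\geq2$, then the moving part of $\vert M\vert$ has degree at least $3$.

\begin{lem}\label{lem:chain}
Let $\Gamma_1,\ldots,\Gamma_{r-1}$ be a connected negative definite configuration of curves on a K3 surface. Let $N$ be a divisor, and let $\Phi=\sum\phi_i\Gamma_i$ be defined by $\Phi\cdot\Gamma_i=N\cdot\Gamma_i$. Assume that $0<\phi_i<1$ for all $i$.

Then the configuration is a chain, and there is an integer $0<b<r$ prime to $r$ such that, in the order of the chain, $\phi_i$ is the fractional part of $ib/r$. Moreover $N$ generates the local class group of the corresponding $A_{r-1}$ singularity, and
\[
\sum_i\phi_i=\frac{r-1}{2},\qquad -\Phi^2=\frac{b(r-b)}{r}.
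\]
\end{lem}

\begin{proof}
In types $D$ and $E$ the fundamental cycle has intersection $-1$ with one curve $\Gamma_i$ and $0$ with the others. Its intersection with $N$ is then $-\phi_i$, which is not an integer. So we have a chain.

Set $\phi_0=\phi_r=0$. The numbers $\phi_{i-1}-2\phi_i+\phi_{i+1}$ are integers, hence $\phi_i\equiv i\phi_1$ modulo $\ZZ$ and $\phi_1=b/r$. No $\phi_i$ with $0<i<r$ is an integer, so $b$ is prime to $r$ and $N$ has order $r$ in the local class group. Finally $-\Phi^2=\sum(\phi_{i+1}-\phi_i)^2$; among these differences $r-b$ are equal to $b/r$ and $b$ are equal to $b/r-1$.
\end{proof}

\section{The weak Fano model}\label{sec:model}

The main step towards Theorem~\ref{thm:criterion} is the following statement, in which the Picard number of $Y$ is arbitrary.

\begin{pro}\label{pro:model}
Let $Y$ be a smooth projective threefold, and let $S\in\vert-K_Y\vert$ be a smooth K3 surface. Assume that $N=S\vert_S$ is big, with Zariski decomposition $N=P+\Delta$, and that $\lfloor\Delta\rfloor=0$.

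Then $Y$ is isomorphic in codimension one to a projective $\QQ$-factorial terminal threefold $T$ with $-K_T$ nef. The induced map from $S$ to its transform $S_T$ is the contraction of the support of $\Delta$, and the pull back of $-K_T$ to $S$ is $P$. In particular $\vol(-K_Y)=(-K_T)^3=P^2$.
\end{pro}

\subsection{Construction of $T$}

\begin{nota}
For a set $\Sigma$ of components of $\Delta$, let $\Phi_\Sigma$ be the $\QQ$-divisor supported on $\Sigma$ such that $\Phi_\Sigma\cdot\Gamma=N\cdot\Gamma$ for all $\Gamma\in\Sigma$.
\end{nota}

If $\Delta_\Sigma$ is the part of $\Delta$ supported on $\Sigma$, then $\Delta_\Sigma-\Phi_\Sigma$ has non positive degree on each curve of $\Sigma$. It is therefore effective, and
\begin{equation}\label{eq:phi}
\Phi_\Sigma\leq\Delta.
\end{equation}

\begin{definition}
A \textbf{\textit{model of type $\Sigma$}} is a projective $\QQ$-factorial threefold $Y'$, isomorphic to $Y$ in codimension one, such that
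\begin{itemize}
\item the induced map $\sigma$ from $S$ to its transform $S'$ is the contraction of $\Sigma$;
\item $Y'\dashrightarrow Y$ is an isomorphism near each point of $S'\smallsetminus\sigma(\Sigma)$;
\item every curve of $\Sigma$ has positive coefficient in $\Phi_\Sigma$.
\end{itemize}
\end{definition}

Thus $Y$ is a model of type $\emptyset$. On a model of type $\Sigma$ we have
\begin{equation}\label{eq:restr}
\sigma^*(S'\vert_{S'})=N-\Phi_\Sigma=P+(\Delta-\Phi_\Sigma).
\end{equation}
Since $K_Y+S\sim0$, any $Y'$ isomorphic to $Y$ in codimension one gives a pair $(Y',S')$ with the same discrepancies as $(Y,S)$. This pair is plt, and $S'$ is normal.

\begin{lem}\label{lem:local}
Near a point $p$ of $\sigma(\Sigma)$, the pair $(Y',S')$ is analytically the quotient of $(\CC^3,\{\xi=0\})$ by a cyclic group that acts faithfully on each coordinate.
\end{lem}

\begin{proof}
Let $(\widetilde Y,\widetilde S)$ be the index one cover of $S'$ at $p$. It is plt, so the Cartier divisor $\widetilde S$ is normal and irreducible. Over $S'\smallsetminus\{p\}$ it is a connected \'etale cover on which $N$ becomes trivial. By \eqref{eq:phi} and Lemma~\ref{lem:chain}, the point $p$ is of type $A_{r-1}$ on $S'$ and $N$ generates its class group. So this cover is the universal one. Hence $\widetilde S$ is smooth, and so is $\widetilde Y$. The Galois group acts faithfully on an equation $\xi$ of $\widetilde S$, and freely on $\widetilde S$ outside the origin.
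\end{proof}

Assume that $S'$ is not nef. By \eqref{eq:restr} the curves on which it is negative are images of components of $\Delta$, so they are finite in number. Let $A$ be a general ample $\QQ$-divisor, and let $\lambda$ be the largest number such that $A+\lambda S'$ is non negative on these curves. This divisor is nef. It is trivial only on some of these curves, say $c_1,\ldots,c_s$, and they are numerically proportional because $A$ is general.

Both $A+\lambda S'$ and its restriction to $S'$ are big, and $K_{Y'}+S'\sim0$. On a dlt pair with trivial log canonical class, a nef divisor that is big on the variety and on each log canonical centre is semi-ample (\cite{Fujino}). We thus get a small extremal contraction
\[
\varphi\colon Y'\longrightarrow W
\]
of the curves $c_i$. Let $\Sigma^+$ be the union of $\Sigma$ and of the transforms of the $c_i$ in $S$. The divisor $\Phi_{\Sigma^+}-\Phi_\Sigma$ has degree zero on the curves of $\Sigma$ and negative degree on the new ones. So it is effective and contains the new curves. Together with \eqref{eq:phi}, this shows that all the coefficients of $\Phi_{\Sigma^+}$ lie strictly between $0$ and $1$.

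We need to know that no curve of $\Sigma^+$ reappears on the surface after the anti-flip. To see this we linearise the neighbourhood of $S'$ order by order, following Grauert's method (\cite{Grauert}).

\begin{lem}\label{lem:lift}
The restriction $\varphi_*\OO_{Y'}(nS')\to\varphi_*\OO_{S'}(nS')$ is onto for all $n$.
\end{lem}

\begin{proof}
We work over a small Stein neighbourhood of a point $\varphi(c_i)$. By Lemma~\ref{lem:local} we can regard $Y'$ and $S'$ as orbifolds. Then
\[
V=\mathrm{Spec}_{Y'}\bigoplus_{n\in\ZZ}\OO_{Y'}(nS')
\]
is a manifold with an action of $\CC^*$, and the equation of $S'$ is a function $z$ of weight $1$ on $V$. Let $V_0=\{z=0\}$. Locally on $S'$, the formal neighbourhood of $V_0$ is equivariantly the product of $V_0$ and the formal $z$-line.

Suppose that we have a global equivariant product structure modulo $z^j$, with $j\geq1$. The obstruction to extend it modulo $z^{j+1}$ lies in $\HH^1(S',\mathcal T_{-j})$, where $\mathcal T_{-j}$ is the sheaf of vector fields of weight $-j$ on $V_0$. With $L=-jS'\vert_{S'}$ we have an exact sequence of orbifold sheaves
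\[
0\longrightarrow\OO_{S'}(L)\longrightarrow\mathcal T_{-j}\longrightarrow T_{S'}(L)\longrightarrow0.
\]
By Lemma~\ref{lem:chain} applied to $\Sigma^+$, the surface $S'$ is a partial crepant resolution of a singularity of type $A$. It is thus open in a toric surface. If the $D_i$ are its boundary curves, the logarithmic tangent sheaf is trivial and we get
\[
0\longrightarrow\OO_{S'}(L)^{2}\longrightarrow T_{S'}(L)\longrightarrow\bigoplus_i\OO_{D_i}(D_i+L)\longrightarrow0.
\]
As $K_{S'}\sim0$ and $L$ is $\varphi$-ample, Kawamata--Viehweg vanishing gives $\HH^1(\OO_{S'}(L))=0$. If $D_i$ is compact, then $\OO_{D_i}(D_i)$ is its orbifold canonical bundle, so $\HH^1(\OO_{D_i}(D_i+L))$ is dual to $\HH^0(\OO_{D_i}(-L))=0$. The other $D_i$ are Stein. Hence all the obstructions vanish.

It follows that a section of $\OO_{S'}(nS')$ lifts to $\OO_{Y'}(nS')/\OO_{Y'}((n-k)S')$ for every $k$. To conclude, note that $R^1\varphi_*\OO_{Y'}((n-k)S')=0$ for $k$ large, because $-S'$ is $\varphi$-ample.
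\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:model}]
Let $Y'$ be a model of type $\Sigma$ on which $S'$ is not nef. Since $\varphi$ is small, there is an effective divisor $B$, not containing $S'$, which is linearly equivalent to $S'$ over $W$. For small $\varepsilon>0$ the pair $(Y',S'+\varepsilon B)$ is plt and $\varphi$ is a flipping contraction for it. Its flip
\[
Y^+=\mathrm{Proj}_W\bigoplus_{n\geq0}\varphi_*\OO_{Y'}(nS')
\]
exists and is $\QQ$-factorial (\cite{BCHM}).

Take $n$ large and divisible. By Lemma~\ref{lem:lift} the map $S\dashrightarrow Y^+$ is defined over $W$ by
\[
(\varphi\sigma)_*\OO_S\big(n(N-\Phi_\Sigma)\big)=(\varphi\sigma)_*\OO_S\big(n(N-\Phi_{\Sigma^+})\big).
\]
The equality holds because the second line bundle comes from the contraction of $\Sigma^+$, and $\Phi_{\Sigma^+}-\Phi_\Sigma$ is effective and exceptional. So this map is a morphism that contracts exactly $\Sigma^+$, and $Y^+$ is a model of type $\Sigma^+$.

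The type increases at each step, so we reach a model $T$ on which $S_T\sim-K_T$ is nef. As $\Delta$ is negative definite, \eqref{eq:restr} forces $\Phi_\Sigma=\Delta$.

It remains to show that $T$ is terminal. For an exceptional divisor $G$ we have
\[
a(G,T)=a(G,Y,S)+\ord_G(S_T),
\]
and both terms are non negative. Assume that both vanish. As $Y$ and $S$ are smooth, the first condition means that the centre of $G$ on $Y$ is a curve $\Gamma\subset S$, and that $G$ is obtained by blowing up $\Gamma$ on the successive transforms of $S$, say $k\geq1$ times. Thus $\ord_G(S)=k$, and for an effective divisor $B$ not containing $S$ the number $\ord_G(B)$ is at most the coefficient of $\Gamma$ in $B\vert_S$.

Let $B_T$ be a general member of a base point free system $\vert-nK_T\vert$, and let $B$ be its transform on $Y$. The divisors $B-nS$ and $B_T-nS_T$ are those of the same rational function, so $\ord_G(B)=nk$. But $B\vert_S=\sigma^*(B_T\vert_{S_T})+n\Delta$ contains $\Gamma$ with coefficient less than $n$, a contradiction.
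\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Assume first that (i) and (ii) hold, and let $T$ be given by Proposition~\ref{pro:model}. We have $K_T^2\cdot S_T=P^2>0$. For a surface $G\neq S$ with transform $G_T$ we have $K_T^2\cdot G_T=P\cdot G\vert_S$. So (iii) says exactly that the map from $Y$ to its anticanonical model contracts no divisor. By Lemma~\ref{lem:tworays}, under (i) and (ii) the link exists if and only if (iii) holds.

Now assume that the link exists, and let us prove (i) and (ii). Restriction to $S$ gives
\[
\hh^0(-nK_Y)\leq1+\sum_{j=1}^n\hh^0(S,jN).
\]
Since $-K_Y$ is big, so is $N$ (as in \cite[Prop.~2.3]{AGP}), and $\vol(-K_Y)\leq P^2$.

Suppose that $\lfloor\Delta\rfloor\neq0$. Its components are smooth rational curves. Blow them up one after the other on the transforms of $S$, each as many times as its multiplicity, to obtain $\pi\colon Y_1\to Y$. The transform of $S$ is anticanonical in $Y_1$, with normal bundle $P+(\Delta-\lfloor\Delta\rfloor)$. By Proposition~\ref{pro:model}
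\[
P^2=\vol(-K_{Y_1})=\vol(-\pi^*K_Y-K_{Y_1/Y})\leq\vol(-K_Y)\leq P^2.
\]
If $D$ is big, $F$ is effective and $\vol(D-F)=\vol(D)$, then $\hh^0(nD-nF)=\hh^0(nD)$ for all $n>0$ (\cite[Th.~A]{FKL}). Hence every member of $\vert-nK_Y\vert$ has multiplicity at least $n$ along the first blown up curve. Let $G$ be the exceptional divisor over this curve, let $T$ be as in Lemma~\ref{lem:tworays}, and let $B$ be the transform of a general $B_T$ in a base point free system $\vert-nK_T\vert$. Then
\[
a(G,T)=a\big(G,T,\tfrac1nB_T\big)=a\big(G,Y,\tfrac1nB\big)\leq0,
\]
although $T$ is terminal. This proves (ii).

Finally $N=\lceil P\rceil$, so $N$ has no higher cohomology by Kawamata--Viehweg vanishing. Riemann--Roch gives $\hh^0(S,N)=2+N^2/2$.\hfill$\square$

\section{The families $\fA$, $\fB$ and $\fC$}\label{sec:families}

\begin{nota}\label{nota:quartic}
From now on $X=\PP_3$, the hyperplane class is $H$, and $E$ is the exceptional divisor of $Y$. On the quartic $S$ we have
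\[
N=4H-C,\qquad m:=H\cdot N=16-d,\qquad N^2=62-8d+2g.
\]
\end{nota}

\subsection{The lattices}

As in \cite{Mori}, we construct the curve from the Picard lattice of the quartic.

\begin{definition}
Let $\Lambda$ be the lattice with basis $H,N,\ell_1,\ldots,\ell_k$, where
\[
H^2=4,\qquad H\cdot N=m,\qquad H\cdot\ell_i=1,\qquad N\cdot\ell_i=-1,\qquad\ell_i^2=-2,
\]
and the $\ell_i$ are pairwise orthogonal, except that in the family $\fC$ we set $N\cdot\ell_9=0$ and $\ell_8\cdot\ell_9=1$. The values of $N^2$, $m$ and $k$ are in the left part of the table below. We set $C=4H-N$.
\end{definition}

Let $\Delta=\frac12\sum\ell_i$ in the families $\fA$ and $\fB$, and $\Delta=\frac12(\ell_1+\cdots+\ell_7)+\frac13(2\ell_8+\ell_9)$ in the family $\fC$. Then $P=N-\Delta$ is orthogonal to the $\ell_i$. Let $t=H\cdot P/P^2$, and let $D$ be the projection of $H$ orthogonal to $P$ and to the $\ell_i$. One finds
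\[
\begin{array}{c|ccc|ccc}
&N^2&m&k&P^2&t&D^2\\ \hline
\fA&0&4,\ldots,8&1&1/2&2m-1&(9-t^2)/2\\
\fB&-2&6,7,8&5&1/2&2m-5&(13-t^2)/2\\
\fC&-4&7&9&1/6&15&-28
\end{array}
\]
The classes $C$ have the nine pairs $(g,d)$ of the second table of Theorem~\ref{thm:list}.

In all cases $D^2\leq-18$, so $\Lambda$ is an even lattice of signature $(1,k+1)$ and rank at most $11$. Such a lattice is the Picard lattice of a K3 surface $S$ (\cite[Cor.~2.9, Rem.~2.11]{Morrison}). After a change of sign and reflections we can assume that $H$ is nef.

\begin{nota}\label{nota:Q}
Let $M$ be a class such that $H,M,\ell_1,\ldots,\ell_k$ is a basis of $\Lambda$. Write a class as $x=\alpha H+\beta M+v$ with $v=\sum v_i\ell_i$, and let $e=H\cdot x$. Set
\begin{gather*}
\delta=(H\cdot M)^2-4M^2,\qquad
\psi(x)=M^2e^2-2(H\cdot M)(M\cdot x)e+4(M\cdot x)^2,\\
Q(x)=-\delta x^2-\psi(x).
\end{gather*}
Then $-Q(x)/\delta$ is the square of the projection of $x$ orthogonal to $H$ and $M$, so $Q(x)=Q(v)$. Moreover
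\begin{equation}\label{eq:psi}
\psi(x)\geq-\delta e^2/4,\qquad\text{and}\qquad e^2-4x^2=\delta\beta^2\ \text{ if }v=0.
\end{equation}
The choices $M=N$ and $M=C$ give the same $\delta$, $\psi$ and $Q$, and we use them unless stated otherwise. We write $f=N\cdot x$ and $c=C\cdot x$. A \textbf{\textit{root}} is a class of square $-2$; it satisfies $\psi(x)=2\delta-Q(v)$.
\end{nota}

\begin{lem}\label{lem:short}
For $v\neq0$ we have $Q(v)>\delta$. Moreover:
\begin{itemize}
\item In the families $\fA$ and $\fB$, set $\kappa=N^2+2m+4$. If $v\neq0$ and $Q(v)\leq2\delta$, then $v=\pm\ell_i$ and $2\delta-Q(v)=\kappa$.
\item In the family $\fC$, where $\delta=65$, set $w=v_1+\cdots+v_8$ and $p=v_9$. Then $4e+7f\equiv4p-3w$ modulo $65$. If $v\neq0$ and $Q(v)\leq146$, then up to sign we are in one of the following cases:
\[
\begin{array}{c|cccccc}
(w,p)&(1,0)&(8,0)&(0,1)&(1,1)&(8,1)&(9,1)\\ \hline
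2\delta-Q(v)&14&-14&-4&16&30&14\\
4p-3w&-3&-24&4&1&-20&-23
\end{array}
\]
In the first case $v=\ell_i$ with $i\leq8$, and in the third one $v=\ell_9$.
\end{itemize}
\end{lem}

\begin{proof}
In the first two families $Q(v)=2\delta\sum v_i^2-\kappa u^2$ with $u=\sum v_i$. For $\fA$ we have $\kappa\leq3\delta/4$, which gives the result. For $\fB$ we have $\kappa\leq7\delta/22$. If $v\neq0,\pm\ell_i$, then $\sum v_i^2\geq\max(2,\vert u\vert,u^2/5)$, and so $Q(v)>2\delta$.

For $\fC$, the number $4e+7f$ is a multiple of $65$ when $x$ is $H$ or $N$, which gives the congruence. The Cauchy--Schwarz inequality applied to $v_1,\ldots,v_7,v_8-p/2$ gives
\[
Q(v)=130\Big(\sum_{i=1}^9v_i^2-v_8p\Big)-14w^2-6wp+4p^2\geq\frac94\Big(w-\frac{89}{18}p\Big)^2+\frac{455}{9}p^2.
\]
So if $Q(v)\leq146$ we can assume that $p=0$ or $p=1$. Note that $(w,p)$ determines $Q(v)$ modulo $130$.

If $p=0$, then $\vert w\vert\leq8$. For $w=0$ we have $Q(v)\geq260$. Otherwise $Q(v)\geq130\vert w\vert-14w^2$, which leaves $\vert w\vert=1$ and $\vert w\vert=8$.

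If $p=1$, then $-1\leq w\leq11$ and $Q(v)=130\nu+134-14w^2-6w$, where
\[
\nu=v_1^2+\cdots+v_7^2+v_8(v_8-1)\geq\max(-w,\,w-1,\,3w-18).
\]
For $w=-1,\ldots,11$ the resulting lower bounds on $Q(v)$ are
\[
256,\ 134,\ 114,\ 196,\ 250,\ 276,\ 274,\ 244,\ 186,\ 100,\ 116,\ 234,\ 324.
\]
This gives the table.
\end{proof}

\subsection{The quartic and the curve}

\begin{lem}\label{lem:quartic}
The class $H$ embeds $S$ as a smooth quartic, and the $\ell_i$ are lines. In the family $\fC$ there is no other line on $S$.
\end{lem}

\begin{proof}
If $x^2=0$ and $e\in\{1,2\}$, then $Q(v)\leq\delta$ by \eqref{eq:psi}. So $v=0$ and $e^2=\delta\beta^2$, which is impossible as $\delta\geq16$.

Let $x$ be a root with $e=0$. Then $v\neq0$ by \eqref{eq:psi}, and $2\delta-Q(v)=4f^2$. Lemma~\ref{lem:short} leaves three cases, all with $f=\pm2$.
\begin{itemize}
\item Family $\fA$ with $m=6$. Then $v=\pm\ell_1$ and $e$ is odd.
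\item Family $\fB$ with $m=7$. Then $v=\pm\ell_i$ gives $2e+7f\equiv\pm5$ modulo $57$.
\item Family $\fC$. Then $4e+7f\equiv\pm1$ modulo $65$.
\end{itemize}
None of them is possible, so $H$ is very ample. The $\ell_i$ are roots of degree one, hence lines.

In the family $\fC$, a line has $\psi=4f^2-14f-4$ and $Q(v)\leq146$. Also $v\neq0$ by \eqref{eq:psi}. Comparing with the table we get $f=-1$, $0$ or $1$, that is $(\psi,4e+7f)=(14,-3)$, $(-4,4)$ or $(-14,11)$. The first two are the $\ell_i$, and the last one violates the congruence.
\end{proof}

\begin{lem}\label{lem:curve}
The general member of $\vert C\vert$ is a smooth irreducible curve.
\end{lem}

\begin{proof}
The class $C$ is effective. Assume first that $g\geq1$, and let $x$ be a $(-2)$-curve with $c<0$. Then
\[
\psi(x)=C^2e^2+2de\vert c\vert+4c^2\geq C^2+2d+4.
\]
Suppose that $v=0$, so that $e^2+8=\delta\beta^2$. For $\fA$ this is impossible since $\delta=m^2\geq16$. For $\fC$ it is impossible modulo $5$. For $\fB$ we have $6e^2<\psi(x)=2\delta$, hence $\delta<\delta/3+8$, whereas $\delta\geq44$.

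So $v\neq0$. For $\fC$ we have $\psi(x)=26$ or $\psi(x)\geq56$, and these values are not in the table. For $\fA$ and $\fB$ we need $\psi(x)=\kappa\leq20$. This forces the family $\fA$ with $m=8$ and $c=-1$; but there $v=\pm\ell_1$ gives $c\equiv\pm5$ modulo $8$.

Thus $C$ is nef. If $g=1$ it is primitive, because $C\cdot H=8$ and $C\cdot\ell_1=5$. If $g\geq2$ a base component would give $d\geq3g+1$, which holds in none of our cases.

Now let $g=0$, so that $d=8$, $\delta=72$ and $\kappa=18$. If $C$ is not irreducible, it has a component $x$ with $c<0$ and $e<8$. Then $v\neq0$ by \eqref{eq:psi}, and $\psi(x)=-2e^2+16e\vert c\vert+4c^2\geq18$. By Lemma~\ref{lem:short} we get $v=\pm\ell_i$, and $(e,c)$ is $(1,-1)$ or $(7,-1)$. But $v=\pm\ell_i$ implies $e+4c\equiv\pm21$ modulo $36$, a contradiction.
\end{proof}

\begin{pro}\label{pro:exist}
The curves $C$ of the families $\fA$, $\fB$ and $\fC$ initiate Sarkisov links.
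\end{pro}

\begin{proof}
Let us show that $P$ is nef. In the families $\fA$ and $\fB$ let $R=N-\sum\ell_i$, so that $P=R+\frac12\sum\ell_i$ and $R\cdot\ell_i=1$. With $h=H\cdot R$ we have $R^2=0$ and $h\geq3$ for $\fA$, and $R^2=-2$ and $h\geq1$ for $\fB$. So $R$ is effective. Since $P\cdot R>0$, it is enough to exclude a component $x\neq R$ of $R$ with $R\cdot x<0$.

Use Notation~\ref{nota:Q} with $M=R$. As $e<h$ we have $\psi(x)>0$, so $Q(v)<2\delta$. On the other hand
\[
Q(v)=2\delta\sum v_i^2+(2h-4-R^2)\Big(\sum v_i\Big)^2\geq2\delta\sum v_i^2.
\]
Hence $v=0$ and $e^2+8=(h^2-4R^2)\beta^2$. The only solution with $e<h$ is $x=H-R$ in the family $\fA$ with $h=3$, and then $R\cdot x=3$.

In the family $\fC$ the class
\[
F=2P-\tfrac13(2\ell_8+\ell_9)=2N-(\ell_1+\cdots+\ell_7)-2\ell_8-\ell_9
\]
has square $0$ and degree $4$. So its fixed part is at most a line. But $F\cdot\ell_i\geq0$ for all $i$, hence $F$ is nef by Lemma~\ref{lem:quartic}, and so is $P$.

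Therefore $N=P+\Delta$ is the Zariski decomposition, and conditions (i) and (ii) of Theorem~\ref{thm:criterion} hold. A curve orthogonal to $P$ is a root. It is the sum of an integral multiple of $D$ and of a rational combination of the $\ell_i$. As $D^2<-2$, it is one of the $\ell_i$. The class $G\vert_S$ of a surface of $Y$ is a non zero element of $\ZZ H+\ZZ N$, so it is not a combination of the $\ell_i$. This proves (iii).
\end{proof}

\subsection{Description of the links}

\begin{pro}\label{pro:invol}
Each of these links is a Cremona involution of $\PP_3$ that preserves $S$. It is given by surfaces of degree $8t-1$ with multiplicity $2t$ along $C$.
\end{pro}

\begin{proof}
Let $T$ be given by Proposition~\ref{pro:model}, and let $Z$ be its anticanonical model. We first find three sections of multiples of $-K_T\vert_{S_T}$ without common zero, of degrees $(n_1,n_2,n_3)$.
\begin{itemize}
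\item Family $\fA$. The class $R$ is an elliptic pencil, and it gives two sections of degree $1$ that vanish together only at the singular point of $S_T$. As $4P$ is base point free, we can take the degrees $(1,1,4)$.
\item Family $\fB$. The class $2P=2R+\sum\ell_i$ is nef of square $2$. A base curve would be orthogonal to $P$, hence one of the $\ell_i$, and the sum of the four other lines would lie in $2\Lambda$. So $2P$ is base point free. With $R$ we get the degrees $(1,2,2)$.
\item Family $\fC$. The elliptic pencil $F$ gives two sections of degree $2$ that vanish together only at the image of $\ell_8\cup\ell_9$. The root $\Gamma=3P-\frac12(\ell_1+\cdots+\ell_7)$ has $H\cdot\Gamma=4$ and is orthogonal to $\ell_8$ and $\ell_9$. If it met $\ell_8\cup\ell_9$ it would contain both lines. The residual curve, of degree $2$ and square $-4$, would be two of the $\ell_i$, whereas $P\cdot\Gamma>0$. So we can take the degrees $(2,2,3)$.
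\end{itemize}
These sections lift to $T$ by Kawamata--Viehweg vanishing. With the equation of $S_T$ they define a finite morphism $Z\to\PP(1,n_1,n_2,n_3)$ of degree $n_1n_2n_3P^2=2$.

Its involution $\iota$ preserves the transform of $S$. Since $Z$ and $Y$ are isomorphic in codimension one, $\iota$ acts on $\Pic(Y)\otimes\QQ$, and the invariant classes are the multiples of $K_Y$. So $H+\iota^*H$ is a multiple of $-K_Y$. Intersecting with $K_Z^2$ we find
\[
\iota^*H=-2tK_Y-H=(8t-1)H-2tE.
\]
Thus $\iota$ exchanges the two edges of the movable cone, and it is the link.
\end{proof}

\section{On the genus and the degree of the centres}

In this section $C$ lies on a smooth quartic $S$ and initiates a Sarkisov link. We keep Notation~\ref{nota:quartic}, and $N=P+\Delta$ is the Zariski decomposition. By Theorem~\ref{thm:criterion} we have $m>0$ and $N^2\geq-4$.

\subsection{Bounds on the degree}

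\begin{lem}\label{lem:02}
If $N^2=0$, then $d\leq12$. If $N^2=-2$, then $d\leq10$.
\end{lem}

\begin{proof}
If $N^2=0$, then $\hh^0(N)=2$. The moving part of $N$ has degree at least $3$. As $N$ is big of square zero it is not nef, so there is also a fixed part, and $m\geq4$.

If $N^2=-2$, then $\vert N\vert$ is a single divisor. It contains no connected reduced curve of positive arithmetic genus, because such a curve moves. So its support is a forest of $(-2)$-curves. A tree with at most five vertices is a Dynkin diagram or $\widetilde D_4$, hence is negative semi-definite. Since $N$ is big it has at least six components, and $m\geq6$.
\end{proof}

\begin{lem}\label{lem:4}
If $N^2=-4$, then $d\leq9$.
\end{lem}

\begin{proof}
Assume that $m\leq6$. Let $k$ be the number of components of $\Delta$. By Lemma~\ref{lem:chain} they form chains with invariants $(b_j,r_j)$, and
\[
H\cdot P\leq6-\frac k2,\qquad P^2=\frac k2-4-\sum_j\varepsilon_j,\qquad\varepsilon_j=\frac{r_j-1}{2}-\frac{b_j(r_j-b_j)}{r_j}\geq0.
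\]
Both $H\cdot P$ and $P^2$ are positive, so $9\leq k\leq11$.

The projection of $H$ orthogonal to the components of $\Delta$ has square at least $4+k/2$. Indeed, the inverse of a Cartan matrix of type $A$ has positive entries, and its diagonal entries are at least $1/2$. The Hodge index theorem gives
\[
P^2\leq\frac{(6-k/2)^2}{4+k/2},
\]
that is $P^2\leq\frac9{34}$, $\frac19$, $\frac1{38}$ for $k=9$, $10$, $11$.

For $r_j\geq8$ we have $\varepsilon_j\geq r_j/4-1/2\geq3/2$. The values of $\varepsilon_j$ below $3/2$ are then found to be
\[
0\ \ (r_j=2),\qquad\tfrac13\ \ (r_j=3),\qquad\tfrac34,\qquad\tfrac45,\qquad\tfrac65,\qquad\tfrac97.
\]
The largest sum of such numbers below $3/2$ is $22/15$, and the largest one below $1$ is $4/5$. So $P^2\geq1/30$ if $k=11$, and $P^2\geq1/5$ if $k=10$. Both cases are excluded.

Hence $k=9$ and $P^2=1/6$, and $\Delta=\frac12(\Gamma_1+\cdots+\Gamma_7)+\frac13(2\Gamma_8+\Gamma_9)$ with $\Gamma_8\cdot\Gamma_9=1$. The class $F=2P-\frac13(2\Gamma_8+\Gamma_9)$ is integral, with $F^2=0$ and $F\cdot P>0$. So $\hh^0(F)\geq2$. But $H\cdot F\leq3-1=2$, which is impossible on a smooth quartic.
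\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}

We have $g=4d-31+N^2/2$ and $g\geq0$. If $N^2\leq0$, Lemmas~\ref{lem:02} and \ref{lem:4} leave exactly the nine pairs of the second table. They occur by Proposition~\ref{pro:exist}, and the degrees of the involutions are given by Proposition~\ref{pro:invol}.

Now assume that $N^2>0$, so that $g\geq4d-30$ and $d\leq15$. If $C$ is the complete intersection of $S$ with another surface, the strict transform of that surface is disjoint from $S$, against (iii). Otherwise $8g<d^2$ and $(g,d)\neq(3,5)$ by \cite{Mori}. These conditions leave the $34$ other pairs of the first table, together with $(6,7)$, $(12,10)$ and $(15,11)$.

In these last three cases there is an effective root $\Gamma$ as follows:
\[
\begin{array}{c|ccc}
(g,d)&\Gamma&H\cdot\Gamma&P\\ \hline
(6,7)&2H-C&1&2H+\Gamma\\
(12,10)&3H-C&2&H+\Gamma\\
(15,11)&3H-C&1&H+\frac12\Gamma
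\end{array}
\]
The curve $\Gamma$ is a line, a conic or two incident lines, and its components are orthogonal to $P$. As $S$ is projectively normal, $C+\Gamma$ is cut out by a quadric or a cubic. The strict transform of this surface meets $S$ only along $\Gamma$, again against (iii).

It remains to realise the $34$ pairs. They are those of \cite[Th.~1.1]{BL} for which there is a curve whose blow up is weak Fano with finitely many curves of anticanonical degree zero. Such a curve lies on a smooth quartic (\cite[\S2]{BL}), and it initiates a Sarkisov link by Lemma~\ref{lem:tworays}.\hfill$\square$

\end{document}
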